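\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hs}{\hat s}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}

\title{Super D-brane Wess-Zumino Terms\\ to All Orders in Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wess-Zumino terms of super D-branes have been classified among pull-backs of superspace forms. We remove this restriction by computing the local BRST cohomology of the super-Poincar\'e and gauge symmetries of a type II D$p$-brane in flat space. Any number of derivatives is allowed, as well as additional gauge and matter fields. Every Wess-Zumino term is a combination of Chern-Simons forms and of Ramond-Ramond terms multiplied by characteristic forms. For a single brane there are $1,1,3,1,4,3,7,4,5,1$ of them for $p=0,\dots,9$. The candidate anomalies follow from the same computation. We also prove that $\kappa$-symmetry, however it is deformed by derivative corrections, reduces all the curvature-free additional terms to a redefinition of the Born-Infeld field.
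\end{abstract}

\section{Introduction and summary}

A basic question about the effective action of a brane is which of its terms are invariant only up to a total derivative. These Wess-Zumino (WZ) terms encode the charges of the brane, and they are missed by any construction based on covariant building blocks. For super $p$-branes they were related to Chevalley-Eilenberg cohomology in \cite{AT}. For D$p$-branes they were found from $\kappa$-symmetry \cite{APS,curved} and later recognized as cocycles of a free differential algebra containing the Born-Infeld field strength \cite{FDA}.

Anguelova and Grassi \cite{AG} proposed to derive them from BRST symmetry instead. They lowered the WZ term along the descent equations to a polynomial of ghost number $p+2$ in undifferentiated ghosts. They asserted that this polynomial is unique for each $p$, and checked it for the D0-brane. The Lorentz-invariant cohomology of flat superspace and of its extensions has since been computed \cite{MSX,GSS}. In particular, Giotopoulos, Sati and Schreiber \cite{GSS} find that the extension by the string carries, up to products, exactly the D-brane cocycles.

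All these results concern forms on superspace, and hence Lagrangians with first derivatives only. A D-brane action, however, is an infinite derivative expansion, and it is known to contain curvature couplings \cite{anom} which are not of this type. Classifications without a bound on the derivatives are available for internal symmetries \cite{DW}, and for finite-dimensional Lie groups acting on bosonic submanifolds, by means of moving frames \cite{TV}. Relative Lie algebra cohomology was applied to bosonic branes in \cite{GHJT}. These works do not treat supersymmetry, or a gauge field on which it acts. To our knowledge the corresponding problem for super D-branes has remained open.

We will solve it here. Allowing an additional compact gauge algebra $\fg$ and covariant matter, we find
\be\label{main}
\frac{\{\mbox{Lagrangians invariant up to a total derivative}\}}
{\{\mbox{invariant Lagrangians}\}+\{\mbox{total derivatives}\}}\;\cong\;\cH^{p+2}\,,
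\ee
where
\be\label{ring}
\cH=H\big(\widetilde{Gr}_{p+1}(\mathbb R^{10})\big)\otimes S(\fg^*)^{\fg}\otimes\cR\,.
\ee
The first factor is the cohomology of the oriented Grassmannian. The second is the ring of invariant polynomials on $\fg$, with linear functions in degree two. The third is the ring of Ramond-Ramond (RR) cocycles, given in (\ref{R}). The candidate anomalies are $\cH^{p+3}$. For a single brane the uniqueness asserted in \cite{AG} thus holds at all derivative orders exactly when $p=0,1,3,9$. For every $p$ it holds among terms with the dimension of the Dirac-Born-Infeld (DBI) action.

In type IIA the list contains terms with powers of the RR two-form. In the second part of the paper we show that $\kappa$-symmetry ties the coefficients of the curvature-free ones to a single parameter, which a field redefinition removes. Up to this redefinition, the WZ term of a $\kappa$-symmetric single-brane action can therefore be corrected only by curvature couplings. For $p=0,1,3,8,9$ it cannot be corrected at all.

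Our setting is that of effective field theory: the target is flat, and Lagrangians are power series in the fluctuations of a flat brane. We use constant ghosts for rigid symmetries and for constant gauge parameters, as in \cite{BHW}, and the method of contractible pairs \cite{Brandt,BBH}. The factor $\cR$ is essentially known \cite{MSX,GSS}; we include a short derivation because its products are needed. What is new is the classification (\ref{main}), (\ref{ring}), that of the anomalies, and the constraint from $\kappa$-symmetry.

Section 2 contains the classification. In Subsection 2.1 we set up the BRST complex, and in Subsection 2.2 we reduce its cohomology to that of the constant ghosts. The latter is evaluated in Subsection 2.3, and Subsection 2.4 gives the Lagrangians. Section 3 is devoted to $\kappa$-symmetry. The spinor algebra is collected in two appendices.

\section{Wess-Zumino terms}

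\subsection{BRST symmetry from the rigid and gauge invariances}

Let $n=p+1$. We split the vector index as $m=(a,i)$, with $a=0,\dots,p$. The Lorentz algebra splits as $\fh\oplus\fm$, with $\fh=so(1,p)\oplus so(9-p)$. The fields of a single brane are $x^m=(x^a,y^i)$, the Born-Infeld one-form $A$, and two 16-component spinors $\theta=(\theta_1,\theta_2)$. These have opposite chiralities in IIA ($p$ even) and the same chirality in IIB ($p$ odd).

We also allow a gauge field $A'$ for a compact algebra $\fg$, and matter fields $\varphi$, neutral under $A$, in a finite-dimensional completely reducible representation of $\fh\oplus\fg$. For $N$ coincident branes one takes $\fg=su(N)$ and adjoint matter. Coefficients are complex. Signs follow the total parity, so that $d\theta$ is commuting.

For a pair of commuting spinors $\lambda=(\lambda_1,\lambda_2)$ we write
\be
\lambda\Gamma^m\theta=\lambda_1\gamma^m\theta_1+\lambda_2\gamma^m\theta_2\,,\quad
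V_I^m=\lambda_I\gamma^m\lambda_I\,,\quad
H(\xi,\lambda)=(V_1-V_2)\cdot\xi\,.
\ee
The basic superinvariants are $d\theta$, $\Pi^m=dx^m+\theta\Gamma^md\theta$ and $\cF=dA+B$, where $dB=H(\Pi,d\theta)$.

To build in reparametrization invariance we use the $x^a$ as worldvolume coordinates, so that $d=dx^a\p_a$ and $A=dx^aA_a$. A \emph{local form} is a polynomial in the $dx^a$ whose coefficients are formal power series in $x^a$, in the other fields, and in finitely many of their derivatives. An infinite derivative expansion is treated order by order. A Lagrangian is a local $n$-form. We call it \emph{quasi-invariant} if every super-Poincar\'e and gauge transformation changes it by $d$ of a local form.

We introduce constant ghosts $\xi^m,\lambda,\omega$ for translations, supersymmetry and Lorentz transformations, and local ghosts $c,c'$ for the gauge symmetries. We also need constant ghosts $\Phi$ and $\Phi'\in\fg$ of ghost number two. The BRST differential acts at a fixed worldvolume point, anticommutes with $d$, and is given on $Z=(x,\theta)$ and on the constant ghosts by
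\begin{gather}
sx^m=-\xi^m-(\omega x)^m-\lambda\Gamma^m\theta\,,\qquad s\theta=-\lambda-\omega\theta\,,\label{sZ}\\
s\xi^m=\lambda\Gamma^m\lambda-(\omega\xi)^m\,,\qquad s\lambda=-\omega\lambda\,,\qquad s\omega=-\omega^2\,,\nonumber\\
s\Phi=H(\xi,\lambda)\,,\qquad s\Phi'=0\,.\label{sgh}
\end{gather}
Here $s^2\Phi=0$ because $V_1^2=V_2^2=0$. As in \cite{AG} we put $\hs=s+d$.

To find the rules for $A$, set $\omega=0$ for a moment and consider polynomials in $Z,dZ,\xi,\lambda$. We may trade $dZ$ for $\hs Z$. The expression $H(\Pi,d\theta)-H(\xi,\lambda)$ is $\hs$-closed, and it vanishes at $Z=\hs Z=0$, where $dx=\xi$ and $d\theta=\lambda$. The homotopy $Z\,\p/\p(\hs Z)$ therefore gives
\be\label{Bhat}
H(\Pi,d\theta)-H(\xi,\lambda)=\hs\hat B\,,\qquad \hat B=B+B^1_1+B^2_0\,.
\ee
Upper indices denote ghost number and lower ones form degree. Every term of $\hat B$ contains an undifferentiated $Z$ and at least two spinors. Since $\hat B$ is Lorentz invariant, (\ref{Bhat}) remains true for $\omega\neq0$. Any other choice of $B$ differs from ours by an exact form, which can be absorbed in $A$. We define
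\begin{align}
sA&=-dc-B^1_1\,,& sc&=-\Phi-B^2_0\,,\nonumber\\
sA'&=-dc'-[A',c']\,,& sc'&=-c'^2-\Phi'\,.\label{sA}
\end{align}
Equivalently, with $F'=dA'+A'^2$,
\be\label{hor}
\cF=\hs(A+c)+\hat B+\Phi\,,\qquad F'=\hs(A'+c')+(A'+c')^2+\Phi'\,.
\ee
The components of (\ref{Bhat}) give $s\cF=s^2A=s^2c=0$.

Matter transforms in the standard nonlinear way \cite{CWZ}. Let $u=e^v$, $v\in\fm$, be the Lorentz frame determined by $(u^{-1}\Pi)^i=0$. It is a local function, with $v^i{}_a=\p_ay^i+\dots$, and
\be\label{smatter}
su=-\omega u+uh\,,\qquad s\varphi=-(h+c')\varphi\,,
\ee
where the compensator $h(\omega,v)\in\fh$ is linear in $\omega$. Finally, derivatives transform according to
\be\label{sder}
s(\p_af)=\p_a(sf)-\p_a(sx^b)\,\p_bf\,.
\ee
On all variables $s^2$ is the rigid $\fg$-rotation with parameter $\Phi'$.

The linearly realized symmetries will be kept manifest. Let $\cC^r_q$ be the space of local $q$-forms of ghost number $r$ which are invariant under rigid $\fh\oplus\fg$ rotations and independent of the $\fh$-components $\omega_\fh$ of $\omega$. The anticommutator of $s$ with $\p/\p\omega_\fh$ is the linear action of $\fh$. Hence $s$ preserves $\cC$, is nilpotent there, and can be evaluated with $\omega_\fh=0$. From now on $\omega\in\fm$. We denote by $\cK\subset\cC$ the polynomials in the constant ghosts, and by $\cI_q\subset\cC^0_q$ the strictly invariant forms.

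Nothing is lost by this restriction. The algebra $\fh\oplus\fg$ acts completely reducibly at each order, so there is a projection onto invariants. It commutes with $d$ and with the Euler-Lagrange derivative. A quasi-invariant Lagrangian has covariant Euler-Lagrange derivatives, and so it differs from its projection by a total derivative. Thus quasi-invariant Lagrangians modulo total derivatives are exactly the classes of $H^0_n(s|d)$, computed in $\cC$.

\subsection{Wess-Zumino terms from local BRST cohomology}

We compute the cohomology of $\hs$ in two ways. The first uses the fact that
\be\label{acyc}
H^0(s,\cC_q)=\cI_q\,,\qquad H^r(s,\cC_q)=0\quad\mbox{for all } r>0\,.
\ee
The first equality is the definition of $\cI_q$. To prove the second, count the polynomial degree in all variables except the $dx^a$. Then $s=s_{(0)}+s_{(1)}+\dots$, where $s_{(j)}$ raises the degree by $j$. The terms coming from $\hat B$ contain two spinors, also after differentiation, and do not contribute to $s_{(0)}$. From (\ref{sZ})--(\ref{sder}) we read off, up to signs,
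\begin{gather}
s_{(0)}x^m=\xi^m\,,\qquad s_{(0)}\theta=\lambda\,,\qquad s_{(0)}\p_ay^i=\omega^i{}_a\,,\qquad s_{(0)}c=\Phi\,,\nonumber\\
s_{(0)}\,\p_{(a_1}\!\cdots\p_{a_{k-1}}A_{a_k)}=\p_{a_1}\!\cdots\p_{a_k}c\qquad(k\ge1)\,,\label{pairs}
\end{gather}
and likewise for $A',c',\Phi'$. The remaining variables are the $dx^a$, the higher derivatives of $y$, the derivatives of $\theta$, and the linearized field strengths and matter fields with their derivatives. They are annihilated by $s_{(0)}$ and have ghost number zero.

Every ghost therefore belongs to one of the pairs (\ref{pairs}). The derivation which maps each right-hand side back to its partner is an $\fh\oplus\fg$-invariant homotopy, so $s_{(0)}$ has no cohomology for $r>0$. Given an $s$-cocycle with $r>0$, its part of lowest degree is then $s_{(0)}$-exact and can be removed by subtracting an $s$-exact term. Iterating, we obtain a power series of which the cocycle is the $s$-variation.

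This series is local. Indeed, for each $k\geq 1$ both $s$ and the homotopy preserve the forms containing derivatives of $Z,c,c'$ of order at most $k$ and of $A,A',\varphi$ of order at most $k-1$. This proves (\ref{acyc}). It follows that the cohomology of $\hs$ in total degree $q$ is $H_q(d,\cI)$. In particular it vanishes for $q>n$.

The second way uses the algebraic Poincar\'e lemma \cite{BBH}. When explicit dependence on the coordinates is allowed, it states that a closed local form of degree $q<n$ is exact, apart from constants at $q=0$. It also states that an $n$-form is exact if its Euler-Lagrange derivatives vanish. The usual homotopy acts separately in each degree in the fields, and raises the order of derivatives by an amount independent of that degree. It therefore applies to our series. Projecting onto invariants, we obtain for every $r$ an exact sequence
\be
0\to\cK^r\to\cC^r_0\xrightarrow{d}\cC^r_1\xrightarrow{d}\cdots\xrightarrow{d}\cC^r_n\to\cC^r_n/d\cC^r_{n-1}\to0\,.
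\ee
Hence the $\hs$-cohomology of $\cC/\cK$ in total degree $q$ is $H^{q-n}_n(s|d)$. Writing $\cH=H(s,\cK)$, the long exact sequence of the pair $\cK\subset\cC$ becomes
\be
\cdots\to\cH^q\to H_q(d,\cI)\to H^{q-n}_n(s|d)\to\cH^{q+1}\to H_{q+1}(d,\cI)\to\cdots\,.
\ee
The second term vanishes for $q>n$ and the third for $q<n$. We conclude that
\begin{gather}
H_q(d,\cI)\cong\cH^q\qquad(q<n)\,,\label{res1}\\
0\to\cH^n\to\cI_n/d\cI_{n-1}\to H^0_n(s|d)\xrightarrow{\;w\;}\cH^{n+1}\to0\,,\label{res2}\\
H^r_n(s|d)\cong\cH^{n+r+1}\qquad(r\ge1)\,.\label{res3}
\end{gather}
The map $w$ is given by the descent equations. A quasi-invariant $L$ is completed to
\be\label{descent}
\hat L=L+L^1_{n-1}+\dots+L^n_0\,,\qquad \hs\hat L=-w(L)\in\cK\,.
\ee

The sequence (\ref{res2}) proves (\ref{main}). It also shows that the invariant Lagrangians which are total derivatives, but not of invariant forms, are counted by $\cH^n$. Equation (\ref{res3}) with $r=1$ gives the candidate anomalies of the super-Poincar\'e and gauge symmetries, in a scheme that preserves $\fh$ and the constant gauge transformations. Note that the matter fields have dropped out of the answer.

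\subsection{The cohomology of the constant ghosts}

Let $\cal P$ be the algebra of polynomials in $\lambda,\xi,\Phi$, with the differential (\ref{sgh}) at $\omega=0$. Then
\be
\cK=(\Lambda\fm^*\otimes{\cal P})^\fh\otimes S(\fg^*)^\fg\,.
\ee
The first factor is the complex of $so(1,9)$ relative to $\fh$, with coefficients in $\cal P$. Decompose $\cal P$ into Lorentz isotypic components, each of which is a subcomplex. The relative cohomology of a semisimple algebra with values in a nontrivial finite-dimensional irreducible representation vanishes \cite{CE}. So only the Lorentz scalars in $\cal P$ contribute.

For trivial coefficients the relative cohomology is $(\Lambda\fm^*)^\fh$. By Cartan's theorem this is the cohomology of the symmetric space $SO(10)/(SO(n)\times SO(10-n))$. We have thus derived (\ref{ring}), with $\cR$ the Lorentz-invariant cohomology of $\cal P$.

The cohomology of the Grassmannian is classical \cite{GHV}. It is generated by the Pontryagin classes of the tangent and normal bundles $T$ and $N$, with $p(T)p(N)=1$, and by the following further classes. For even $n<10$ there are the Euler classes $e_T,e_N$, with $e_Te_N=0$, whose squares are the top Pontryagin classes. For odd $n$ there is one class $\chi$ of degree nine. The Poincar\'e polynomials are
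\be\label{poinc}
\begin{array}{ll}
n=1,9:&1+X^9\,,\\
n=2,8:&(1+X^2+X^4+\dots+X^{16})+X^8\,,\\
n=3,7:&(1+X^4+X^8+X^{12})(1+X^9)\,,\\
n=4,6:&(1+X^4+X^8+X^{12})(1+X^4+X^6+X^8+X^{12})\,,\\
n=5:&(1+X^4+2X^8+X^{12}+X^{16})(1+X^9)\,,
\end{array}
\ee
and $1$ for $n=10$.

We turn to $\cR$. In our conventions the cocycles of \cite{APS,AG} are
\be\label{Omega}
\Omega_{q+2}=\sum_{j+2k=q}\frac{\Phi^k}{k!}\,\lambda_1E_j\lambda_2\,,\qquad
E_j=\frac1{j!}\,\xi^{m_1}\cdots\xi^{m_j}\gamma_{m_1\dots m_j}\,,
\ee
with $q$ even in IIA and odd in IIB. Thus $\Omega_2=\lambda_1\lambda_2$ and $\Omega_3=\xi^m\lambda_1\gamma_m\lambda_2$. Their closure is verified in Appendix A. In Appendix B we show that, in the absence of $\Phi$, the invariant cohomology has the basis
\be\label{noPhi}
{\rm IIA}:\quad 1,\ H,\ \Omega_2^{\,l}\ \ (l\ge1)\,;\qquad\quad{\rm IIB}:\quad 1,\ H,\ \Omega_3\,.
\ee

Now filter $\cal P$ by the degree in $\Phi$. The first page of the spectral sequence consists of (\ref{noPhi}) times powers of $\Phi$, with differential $H\,\p/\p\Phi$. By (\ref{noPhi}) the product of $H$ with any class of positive degree is trivial. So this differential cancels $\Phi^{k+1}$ against $H\Phi^k$ and does nothing else. Besides $1$, the surviving classes are $\Omega_2^{\,l+1}\Phi^k$ in IIA and $\Omega_3\Phi^k$ in IIB. They are the leading terms of the cocycles (\ref{Omega}) and of their products with powers of $\Omega_2$. Therefore $\cR$ has the basis
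\be\label{R}
{\rm IIA}:\quad 1,\ \ \Omega_2^{\,l}\,\Omega_{2k+2}\quad(k,l\ge0)\,;\qquad\quad
{\rm IIB}:\quad 1,\ \ \Omega_{2k+3}\quad(k\ge0)\,.
\ee

Combining (\ref{poinc}) and (\ref{R}) we obtain the following complete list for a single brane. Here $p_1=p_1(T)$, and ``other WZ classes'' means other than $\Omega_{p+2}$.

\begin{center}\small
\begin{tabular}{|c|c|l|l|l|}\hline
$p$&$\dim\cH^{p+2}$&\multicolumn{2}{c|}{other WZ classes}&anomalies\\ \cline{3-4}
&&without curvature&with curvature&\\ \hline
0&1&&&\\
1&1&&&$e_T^2$\\
2&3&$\Omega_2^2$&$p_1$&\\
3&1&&&$e_N$\\
4&4&$\Omega_2\Omega_4,\ \Omega_2^3$&$p_1\Omega_2$&\\
5&3&&$p_1\Omega_3,\ e_N\Omega_3$&$p_1^2,\ p_1e_N,\ e_N^2$\\
6&7&$\Omega_2\Omega_6,\ \Omega_2^2\Omega_4,\ \Omega_2^4$&$p_1\Omega_4,\ p_1\Omega_2^2,\ p_1^2$&$\chi$\\
7&4&&$e_N\Omega_7,\ e_N^2\Omega_5,\ e_N^3\Omega_3$&$e_N^5$\\
8&5&$\Omega_2\Omega_8,\ \Omega_2^2\Omega_6,\ \Omega_2^3\Omega_4,\ \Omega_2^5$&&$\chi\Omega_2$\\
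9&1&&&\\ \hline
\end{tabular}
\end{center}

Let us assign length dimension $1$ to $x,\xi$, dimension $\frac12$ to $\theta,\lambda$, dimension $2$ to $A,c,\Phi$, and dimension zero to the other fields and ghosts. Both $s$ and $d$ preserve it. Ghost number minus dimension equals one for each factor $\Omega$, and is at least two for each of the other generators of $\cH$. So $\Omega_{p+2}$ is the only class in $\cH^{n+1}$ with the dimension $n$ of the DBI action, for any $\fg$ and any matter. All the others have lower dimension and are derivative corrections.

\subsection{Geometrical interpretation}

It remains to write down a Lagrangian for each class. Decompose $u^{-1}du=Q+K$ along $\fh\oplus\fm$. Then $K$ is the extrinsic curvature, and $Q$ is the connection on $T\oplus N$, with curvature $-K^2$. For $\Theta\in\cK$ let $\mu(\Theta)$ be the form obtained by the substitution
\be\label{mu}
\xi\to u^{-1}\Pi\,,\quad\lambda\to u^{-1}d\theta\,,\quad\omega\to K\,,\quad\Phi\to\cF\,,\quad\Phi'\to F'\,.
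\ee
We regard it as an element of the algebra $\cal U$ generated by the constant ghosts, by independent variables $z=(x,\theta,v,A,c,A',c')$ and by their differentials, with no bound on the form degree. As before we keep only $\fh\oplus\fg$-invariants. The Maurer-Cartan equations and Bianchi identities give $d\mu(\Theta)=\mu(s\Theta)$, and $s\mu(\Theta)=0$.

By the ordinary Poincar\'e lemma, $\cK\subset\cal U$ induces an isomorphism in $\hs$-cohomology. On individual generators $\hs^2z$ is a rotation of $z$. Hence setting $z=\hs z=0$ is a chain map ${\cal U}\to\cK$, and it is the identity on $\cK$. By (\ref{sZ}), (\ref{hor}) and (\ref{smatter}) it undoes the substitution (\ref{mu}). For a cocycle $\Theta$ it therefore annihilates the closed element $\mu(\Theta)-\Theta$, which must be exact:
\be
\mu(\Theta)-\Theta=\hs\hat L\,.
\ee
If $\Theta$ has degree $n+1$, then $\mu(\Theta)$ vanishes on the worldvolume and we recover (\ref{descent}). Thus the Lagrangian of the class $\Theta$ is the pull-back of any solution of
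\be
dL=\mu(\Theta)\,,
\ee
two solutions differing by an exact form.

For $\Theta=\Omega_{q+2}$ this is the usual WZ form $L^{WZ}_{q+1}$ of the D$q$-brane \cite{APS}. Consequently every quasi-invariant Lagrangian is, up to an invariant one and a total derivative, a linear combination of the $n$-forms
\be\label{list}
L^{WZ}_{q+1}\wedge(d\theta_1d\theta_2)^l\wedge P(K^2,F')\qquad\mbox{and}\qquad CS_P(Q,A')\,.
\ee
Here $P$ is an invariant polynomial, $CS_P$ is its Chern-Simons form, and $l=0$ in IIB. The terms with $l=0$ have the structure of the anomalous couplings \cite{anom}, which we have now obtained from symmetry alone.

As an example, the two additional terms of the D2-brane are
\be
(\theta_1d\theta_2)\wedge(d\theta_1d\theta_2)\qquad\mbox{and}\qquad{\rm tr}_T\Big(QdQ+\frac23Q^3\Big)\,.
\ee
On the other hand, no nontrivial class survives at $\lambda=\omega=\Phi'=0$. Hence neither the Chern-Simons term $A(dA)^k$ nor the anomaly $c(dA)^k$ has a supersymmetric completion in flat space, with any number of derivatives.

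The same derivation applies to super $p$-branes if $A,c,\Phi$ are omitted. Then $\cR$ is replaced by the invariant cohomology of the supertranslations. In eleven dimensions the latter is spanned by $1$ and the membrane four-cocycle \cite{MSX}. The M2-brane therefore has exactly two WZ terms, the usual one and the gravitational Chern-Simons form.

\section{Constraints from $\kappa$-symmetry}

\subsection{Preliminaries}

Consider a single IIA brane with $p=2M$, and a Lagrangian
\be
L=L_0+\ell L_1+\ell^2L_2+\dots\,.
\ee
Here $\ell$ is a length, $L_0$ is the standard DBI plus WZ Lagrangian, and $L_j$ is quasi-invariant of dimension $n-j$. We call $L$ $\kappa$-symmetric if it is invariant up to a total derivative under some $\delta_\kappa=\sum_j\ell^j\delta^{(j)}_\kappa$ with the following properties. The term $\delta^{(0)}_\kappa$ is the usual $\kappa$-transformation, with $\delta^{(0)}_\kappa\theta=(1+\Gamma)\kappa$. Each $\delta^{(j)}_\kappa$ is local, is linear in $\kappa$ and its derivatives, and has dimension $-j$ relative to $\delta^{(0)}_\kappa$. No assumption is made about the algebra of these transformations.

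By Section 2, up to an overall nonzero factor,
\be\label{wL}
w(L)=\sum_{l=0}^Ma_l\,\ell^l\,\Omega_2^{\,l}\,\Omega_{p+2-2l}+(\mbox{classes containing }\omega)\,,\qquad a_0=1\,.
\ee
We will prove that $\kappa$-symmetry implies
\be\label{claim}
a_l=\frac{t^l}{l!}\,,\qquad t=a_1\,.
\ee
The sum in (\ref{wL}) is then just $\Omega_{p+2}$ evaluated at $\Phi+t\ell\,\Omega_2$. Now the substitution
\be\label{redef}
A\to A-t\ell\,\theta_1d\theta_2\,,\qquad c\to c-t\ell\,\lambda_1\theta_2\,,\qquad\Phi\to\Phi-t\ell\,\lambda_1\lambda_2
\ee
commutes with $s$ and $d$, as one checks from (\ref{sA}). It is a local field redefinition, and it removes all the terms with $l>0$. Conversely, applying it to $L_0$ shows that every value of $t$ occurs, so (\ref{claim}) cannot be strengthened.

There is nothing to prove for $p=0,2$, and we take $p=4,6,8$. In the superembedding approach, $\kappa$-symmetric actions are constructed from WZ forms that become exact on the worldvolume superspace \cite{HRS}. We will derive a necessary condition of this type, using only one odd direction.

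\subsection{A family of solutions}

We start from the flat brane with constant flux,
\be\label{vac}
x^a=\sigma^a\,,\qquad y=\theta=0\,,\qquad A=\frac\varepsilon2f_{ab}\,\sigma^ad\sigma^b\,,
\ee
where $\varepsilon$ is a formal parameter. It solves the field equations of $L$. Indeed, the Euler-Lagrange derivatives of each $L_j$ have negative dimension, whereas the only nonzero variables $x^a,A_a,\p_aA_b$ have non-negative dimension.

On (\ref{vac}) the image of $1+\Gamma$ consists of the pairs $(\kappa_1,U\kappa_1)$, where \cite{BKOP}
\be\label{U}
U\;\propto\;\sum_i\frac{(\pm\varepsilon)^i}{2^i\,i!}\,f_{a_1b_1}\cdots f_{a_ib_i}\,\gamma^{a_1b_1\dots a_ib_i}\;\gamma^{0\dots p}\,.
\ee
The omitted factor is a nonzero constant times $\det(\eta+\varepsilon f)^{-1/2}$. It is shown in \cite{BKOP} that $U$ is proportional to a Lorentz rotation times $\gamma^{0\dots p}$, so it maps pure spinors to pure spinors. We fix a complex pure spinor $\zeta_1$ and put $\zeta_2=U\zeta_1$.

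Let $\vt(\sigma)$ be an arbitrary anticommuting function. We work with formal series in $\ell$, $\varepsilon$ and $\vt$, whose terms contain finitely many derivatives of $\vt$ and may depend on $\sigma$. Acting on (\ref{vac}) with $\exp\delta_\kappa$, $\kappa=(\kappa_1,U\kappa_1)$, we obtain a solution with
\be
\theta_1=2\kappa_1+O(\ell)+O(\kappa^2)\,,\qquad x^a=\sigma^a+O(\kappa^2)\,.
\ee
We can thus choose $\kappa_1$ and a reparametrization, order by order and locally in $\vt$, so that the solution takes the form
\be\label{family}
\theta_1=\vt\zeta_1\,,\qquad\theta_2=\vt\zeta_2+\psi\,,\qquad x^m=(\sigma^a,Y^i)+\vt\,\zeta_2\gamma^m\psi\,.
\ee
The quantities $Y^i$, $\psi$ and $\cF_{ab}-\varepsilon f_{ab}$ are local functions of $\vt$ which vanish at $\vt=0$. Moreover, the part of $\psi$ linear in $\vt$ contains only derivatives of $\vt$. The reason is again dimensional: on (\ref{vac}), every term of $\delta^{(j)}_\kappa\theta$ with $j\ge1$ contains a derivative of $\kappa$.

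We claim that $Y$, $\psi$ and $\cF_{ab}$ depend neither on the undifferentiated $\vt$ nor explicitly on $\sigma$. A constant shift of $\sigma$ and $\vt$ at fixed $Y,\psi,\cF$ acts on (\ref{family}) as a translation and a supersymmetry along $\zeta=(\zeta_1,\zeta_2)$, since both spinors are pure. So the field equations and the Bianchi identity, viewed as equations for $(Y,\psi,\cF)$ with $\vt$ given, are unchanged by such shifts. The derivative of $(Y,\psi,\cF)$ with respect to the undifferentiated $\vt$, or to an explicit $\sigma^a$, therefore solves the linearized equations. By the previous paragraph it has no $\vt$-independent term.

Suppose this derivative is nonzero, and take its part of lowest total order in $\ell,\varepsilon,\vt$. This part solves the equations of $L_0$ linearized about the brane without flux, in the gauge $\theta_1=0$. These are the free Klein-Gordon, Dirac and Maxwell equations, so it is annihilated by $\Box$. But $\Box$ has no kernel on local functions of degree $k>0$ in $\vt$: in momentum space it multiplies the terms with the most derivatives by the nonzero polynomial $(p_1+\dots+p_k)^2$. This contradiction proves the claim.

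\subsection{Descent equations on the family}

On local forms in $\vt$ we define a BRST differential by
\be
s\sigma^a=-\xi^a\,,\qquad s\vt=-\nu\,,\qquad s\xi^a=s\nu=0\,,
\ee
where $\nu$ is a constant commuting ghost. We have just shown that $sY=s\psi=s\cF=0$. Hence (\ref{family}) obeys the rules (\ref{sZ}) with
\be\label{restr}
\omega=0\,,\qquad\xi^i=0\,,\qquad\lambda=\nu\zeta\,.
\ee

The rules (\ref{sA}) can be realized as well. By (\ref{Bhat}) and $s\cF=0$, the one-form $sA+B^1_1$ is closed. It therefore equals $-dc$ for a local function $c$. By (\ref{Bhat}) again, $sc+B^2_0$ is closed, and so it is a constant $-\Phi$. This constant is even and has ghost number two, and its value at $\vt=\nu=0$ follows from (\ref{vac}). Thus
\be\label{Phi}
\Phi=\frac\varepsilon2f_{ab}\,\xi^a\xi^b+\phi\,\nu^2\,,
\ee
for some series $\phi$ in $\ell$ and $\varepsilon$. We may now substitute the family into the descent equations (\ref{descent}).

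Since the family solves the field equations for every $\vt$, the Euler-Lagrange derivative of $L$ with respect to $\vt$ vanishes. So on the family $L=d\Lambda$. Subtract $\hs\Lambda$ from $\hat L$. The new top component is closed, hence exact, and can be removed in the same way. Continuing downwards, we find that $\hat L$ is $\hs$-exact up to a constant. But $s$ now annihilates all constants. Therefore $w(L)$ vanishes when evaluated on (\ref{restr}) and (\ref{Phi}).

The argument can be repeated after the shift
\be
A\to A+\alpha\,\vt d\vt\,,\qquad c\to c+\alpha\,\nu\vt\,,\qquad\phi\to\phi+\alpha\,,
\ee
to first order in a constant $\alpha$. The shift preserves (\ref{sA}). It changes $L$ by a total derivative, because the family solves the equation of motion of $A$. Denoting by $W(\phi)$ the value of $w(L)$ on (\ref{restr}) and (\ref{Phi}), we have obtained the two conditions
\be\label{double}
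W(\phi)=0\,,\qquad\p_\phi W(\phi)=0\,.
\ee

\subsection{Solution of the conditions}

The classes containing $\omega$ do not contribute to $W$. Let $\nu^2\rho_k$ be the value of $\Omega_{2k+2}$ at $\phi=0$. It has degree $2k$ in $\xi$, and $\rho_0=\zeta_1\zeta_2$. From (\ref{Omega}) and (\ref{wL}),
\be\label{W}
W=\sum_{k=0}^M\nu^{2(M-k)+2}\,b_{M-k}\,\rho_k\,,\qquad
\sum_jb_jX^j=e^{\phi X}\sum_la_l\,(\ell\rho_0X)^l\,.
\ee
Since $\p_\phi b_j=b_{j-1}$, the conditions (\ref{double}) read
\be
b_{M-k}\,\rho_k=0\,,\qquad b_{M-k-1}\,\rho_k=0\,.
\ee
In Appendix A we show that for generic $f$ and $\zeta_1$
\be\label{nonzero}
\rho_k\neq0\qquad\mbox{for}\quad0\le k\le M-2\,.
\ee
Formal power series in $\ell,\varepsilon$ have no zero divisors. The first condition therefore gives $b_2=\dots=b_M=0$, and the second, with $k=M-2$, gives $b_1=0$. By (\ref{W}) this means
\be
\sum_la_l\,(\ell\rho_0X)^l=e^{-\phi X}+O(X^{M+1})\,.
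\ee
The linear term fixes $\phi=-a_1\ell\rho_0$. As $\rho_0\neq0$, the higher terms give (\ref{claim}).

For the D4-brane, for instance, the coefficient of $\Omega_2^3$ must be half the square of that of $\Omega_2\Omega_4$. For the D8-brane all four additional coefficients are fixed by one of them. After the redefinition (\ref{redef}), only $\Omega_{p+2}$ and the classes with curvature in the table of Subsection 2.3 can appear in a $\kappa$-symmetric action.

\section{Conclusions and outlook}

We have determined all WZ terms and candidate anomalies of type II D-branes in flat space, with no restriction on the number of derivatives. The WZ terms are those in (\ref{list}). The characterization by a class of highest ghost number, proposed in \cite{AG}, remains valid at all orders once the ghosts for the broken Lorentz generators are included. The class is unique for $p=0,1,3,9$. With $\kappa$-symmetry the same holds for $p=8$, up to a field redefinition, while for the other branes only curvature couplings remain.

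Several questions are left open. {\it i)} Which of the curvature terms admit a $\kappa$-symmetric completion? They vanish on the family of Section 3, so our argument does not constrain them; the methods of \cite{HL} may be useful here. {\it ii)} What are the global quantization conditions on the coefficients, which a power series analysis cannot see? {\it iii)} Do the anomalies $\chi$ and $\chi\Omega_2$ of the D6- and D8-branes occur in any model? {\it iv)} How does the classification change in curved backgrounds?

\appendix
\section{Properties of $\gamma$ matrices}

We use $\{\gamma^m,\gamma^l\}=2\eta^{ml}$, and for a vector $V$ we write $\gamma(V)=V^m\gamma_m$ and $\iota_V=V^m\p/\p\xi^m$. The Fierz identity states that $\gamma(V_I)\lambda_I=0$, which implies $V_I^2=0$. The Clifford algebra gives
\begin{align}
\gamma(V)E_j&=\iota_VE_{j+1}+(V\cdot\xi)E_{j-1}\,,\nonumber\\
(-1)^jE_j\gamma(V)&=\iota_VE_{j+1}-(V\cdot\xi)E_{j-1}\,.
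\end{align}
Take $V=V_1$ in the first line and $V=V_2$ in the second, and insert both between $\lambda_1$ and $\lambda_2$. The left-hand sides vanish, and the sum is
\be
s(\lambda_1E_{j+1}\lambda_2)+H\,\lambda_1E_{j-1}\lambda_2=0\,.
\ee
This is the statement that (\ref{Omega}) is closed.

Next we prove (\ref{nonzero}). With $\xi$ tangent to the brane and $f=\frac12f_{ab}\xi^a\xi^b$,
\be
\rho_k=\sum_{j=0}^k\frac{(\varepsilon f)^{k-j}}{(k-j)!}\;\zeta_1E_{2j}U\zeta_1\,.
\ee
For a pure spinor the only nonzero bilinear $\zeta_1\gamma^{m_1\dots m_r}\zeta_1$ has rank $r=5$. The product of $E_{2j}$ with the $i$-th term of (\ref{U}) contains only ranks $r\ge 2M+1-2i-2j$. It can thus contribute only if $i+j\ge M-2$.

Its order in $\varepsilon$ is $k-j+i$. For $k\le M-2$ this is at least $M-2-k$, with equality only for $j=k$ and $i=M-2-k$. In this leading term the $2k$ indices of $E_{2k}$ and the $2i$ indices of $f^i$ must all be different. Choose $f$ so that $f^i$ has a single nonzero component. Then the coefficient of a monomial in $2k$ other $\xi^a$ is a nonzero multiple of $\zeta_1\gamma^{c_1\dots c_5}\zeta_1$, where the $c$'s are the five remaining worldvolume directions.

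This bilinear is not identically zero on pure spinors, since the only quadrics that vanish on them are the $\lambda\gamma^m\lambda$. So each leading coefficient is a nonzero polynomial in $(f,\zeta_1)$. The pure spinor cone is irreducible, and hence a generic choice makes all of them nonzero.

\section{Invariant cohomology of the supertranslations}

Here we derive (\ref{noPhi}). Let $G=Spin(10,\C)$ and $S=\C[\lambda_1,\lambda_2]$. Without $\Phi$ and $\omega$, the BRST complex is the Koszul complex of the ten quadrics $J^m=V_1^m+V_2^m$. We denote by $J\subset S$ the ideal they generate and by $H_j$ the cohomology of degree $j$ in $\xi$. Since $G$ is reductive, invariant classes have invariant representatives.

The polynomials on one Weyl spinor contain each representation of highest weight $[i,0,0,0,j]$ once, in degree $2i+j$, and nothing else \cite{HU}. Pairing dual representations, we find that $S^G$ has one generator of degree four, together with one of degree two in IIA. Explicitly, $S^G=\C[\tau,\Omega_2]$ in IIA and $S^G=\C[\tau]$ in IIB, where $\tau=V_1\cdot V_2$. Now $\tau=s(V_1\cdot\xi)$ is exact. No nonzero polynomial in $\Omega_2$ is exact, because $\Omega_2$ takes all values on pairs of pure spinors. Hence $H_0^G=\C[\Omega_2]$ in IIA and $H_0^G=\C$ in IIB.

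For $j>0$ consider the zero set of $J$. It consists of the pairs of pure spinors, which form a variety of dimension $22$, and of the set $Y_1$ on which $V_1=-V_2=V$ is a nonzero null vector. For given $V$, each spinor lies in the eight-dimensional kernel of $\gamma(V)$, on a quadric of dimension seven. So $\dim Y_1=9+7+7=23$. The ideal $J$ thus has height nine and contains a regular sequence $\bf y$ of that length.

By Theorem 1.6.16 of \cite{BH}, this implies $H_j=0$ for $j\ge2$ and $H_1\cong{\rm Hom}_S(S/J,S/({\bf y}))$. Complete intersections are unmixed, so all associated primes of $H_1$ have height nine. The support of any nonzero class in $H_1$ therefore has dimension $23$ and meets $Y_1$.

At a point of $Y_1$ the Jacobian of the $J^m$ has rank at least nine. Indeed, $\lambda_1\mapsto V_1$ is there an equivariant map onto the homogeneous space of nonzero null vectors. The identity $(V_1-V_2)\cdot J=0$, in which $V_1-V_2=2V\neq0$, expresses one of the $J^m$ locally through the other nine. These nine are then part of a system of local coordinates. Replacing the corresponding $\xi^m$ by $H$, we see that locally every cocycle $z_m(\lambda)\xi^m$ is a multiple of $H$ plus an exact term. The coefficients of exact terms vanish on $Y_1$. It follows that a cocycle whose coefficients $z_m$ vanish on $Y_1$ is trivial near each point of $Y_1$, and hence is zero in $H_1$.

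Now let the cocycle be invariant and of degree $k$ in $\lambda$, and fix a point of $Y_1$. Take a one-parameter group of boosts that rescales $V$ by $t^2$. It rescales both spinors by $t$, since they lie in the kernel of $\gamma(V)$. By equivariance it rescales the vector $z_m(\lambda)$ by $t^k$. Its eigenvalues on vectors are only $t^{\pm2}$ and $1$. Hence $z_m$ vanishes on $Y_1$ unless $k=0$ or $k=2$.

There is no invariant with $k=0$. For $k=2$ the invariants are $V_1\cdot\xi$, $V_2\cdot\xi$ and, in IIB, $\Omega_3$. The first two both have variation $\tau\neq0$, so the closed combinations are $H$ and $\Omega_3$. They are not exact, as there is no invariant quadratic in $\xi$ alone. This completes the proof of (\ref{noPhi}).

\end{document}
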